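\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\area}{\operatorname{area}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title[The Kerckhoff--Masur--Smillie Theorem]{The Kerckhoff--Masur--Smillie Theorem for infinite Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kerckhoff, Masur and Smillie proved that a holomorphic quadratic differential on a compact Riemann surface is ergodic in almost every direction. We prove this for every integrable holomorphic quadratic differential on an infinite Riemann surface that is exhausted by geodesic subsurfaces of area $a_n$ and boundary length at most $e^{-ca_n^2}$. The condition is quasiconformally invariant and is realized in every infinite topological type. The exponent $2$ cannot be replaced by any number less than $1$.

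The proof rests on a dichotomy that holds on an arbitrary Riemann surface: in almost every direction, either the foliation is ergodic or the flat disks shrink at a definite rate along the Teichm\"uller ray. On closed surfaces of genus $g$, the same argument gives equidistribution in most directions by time $\exp(O(g^2))$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a hyperbolic Riemann surface and let $\varphi$ be a non-zero element of $A(X)$, the space of integrable holomorphic quadratic differentials. The metric $|\varphi|$ is flat away from the zeros of $\varphi$ and has finite area. For $\theta\in[0,\pi)$, the straight lines in direction $\theta$ form a foliation $\mathcal{F}_\theta$. It is {\it ergodic} if every measurable union of leaves has zero or full area.

When $X$ is compact, Kerckhoff, Masur and Smillie \cite{KMS} proved that, for every $\varphi$, the foliation $\mathcal{F}_\theta$ is uniquely ergodic for almost every $\theta$. Their proof uses recurrence of Teichm\"uller rays in the moduli space, which is not available when $X$ is {\it infinite}, that is, when $\pi_1(X)$ is not finitely generated.

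Much of the remaining theory does extend to infinite surfaces. The Heights Theorem of Marden and Strebel \cite{MS} and \v Sari\'c \cite{S1} shows that $\varphi$ is determined by its horizontal measured lamination. \v Sari\'c \cite{S2} described the laminations that occur. He also proved that $X$ is parabolic if and only if almost every horizontal trajectory of every $\varphi\in A(X)$ is recurrent. Ergodicity is less well understood. Hooper \cite{H}, Trevi\~no \cite{T}, and Hooper and Trevi\~no \cite{HT} proved it in finite area for directions that can be renormalized, or along which the flat geometry degenerates slowly. For periodic surfaces of infinite area, ergodicity in almost every direction can hold \cite{HW} or fail \cite{FU}. We refer to \cite{DHV} for a survey. To our knowledge, no infinite Riemann surface was known on which all of $A(X)$ is ergodic in almost every direction.

A {\it geodesic exhaustion} of $X$ is an increasing sequence of connected subsurfaces $X_n$ of finite hyperbolic area, bounded by finitely many simple closed geodesics, such that each compact set lies in some $X_n$. Let $\ell_n$ be the total length of $\partial X_n$ and put
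$$
a(t)=\inf\{\area(X_n):\ell_n\leq e^{-t}\}.
$$
Our main result is the following (see Theorem \ref{thm:main}).

\begin{thm}\label{thm:A}
Let $X$ be an infinite Riemann surface with a geodesic exhaustion such that
\begin{equation}\label{eq:cond}
\int_1^\infty\frac{dt}{a(t)^2}=\infty .
\end{equation}
Then, for every non-zero $\varphi\in A(X)$, the foliation $\mathcal{F}_\theta$ is ergodic for almost every $\theta$. In particular, this holds if $\ell_n\leq\exp(-c\,\area(X_n)^2)$ for some $c>0$ and infinitely many $n$.
\end{thm}

Nothing is assumed about $\varphi$, about the twists, or about the geometry between the curves $\partial X_n$. If (\ref{eq:cond}) holds for $X$, then it holds throughout the Teichm\"uller space of $X$. Surfaces satisfying (\ref{eq:cond}) are parabolic, but parabolicity is far from enough. The condition has the right form, up to the value of the exponent (see Theorem \ref{thm:example}).

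\begin{thm}\label{thm:B}
For every $q<1$ there are a planar parabolic Riemann surface $X$, a geodesic exhaustion with $\ell_n\leq\exp(-\area(X_n)^q)$, and a non-zero $\varphi\in A(X)$ such that $\mathcal{F}_\theta$ is non-ergodic for almost every $\theta$.
\end{thm}

We do not determine the critical exponent, which therefore lies between $1$ and $2$. Our results concern ergodicity of the area measure, and we make no claim about unique ergodicity.

Theorem \ref{thm:A} follows from a statement about arbitrary surfaces. Normalize $\varphi$ to have area one. Contract the direction $\theta$ by $e^{-t/2}$ and expand the perpendicular direction by $e^{t/2}$. For $0<\eta<1$, let $\rho_\eta(\theta,t)$ be the largest $r\leq1$ such that the centers of immersed Euclidean disks of radius $r$ in the new metric have area at least $\eta$. We prove the following dichotomy (see Theorem \ref{thm:criterion}).

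\begin{thm}\label{thm:C}
Let $X$ be any hyperbolic Riemann surface, let $\varphi\in A(X)$ have area one, and let $0<\eta<1$. For almost every $\theta$, either $\mathcal{F}_\theta$ is ergodic or
$$
\int_1^\infty\rho_\eta(\theta,t)^4\,dt<\infty .
$$
\end{thm}

The closest earlier result is Trevi\~no's criterion \cite[Theorem 2]{T}. It applies to an individual direction, but it requires bounds on the diameters of the thick parts and on the widths of the necks between them. Theorem \ref{thm:C} shows that no such information is needed for almost every direction. This is what allows a hypothesis on the conformal structure alone.

The method is quantitative. Let $S^\theta_L\psi(x)$ be the average of a function $\psi$ over the segment of length $2L$ in direction $\theta$ centered at $x$. Let $\|\psi\|_{-1}$ be the norm dual to the Dirichlet norm, which is finite for bounded functions of mean zero when $X$ has finite hyperbolic area (see Theorem \ref{thm:finite}).

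\begin{thm}\label{thm:D}
Let $X$ have finite hyperbolic area and let $\varphi\in A(X)$ have area one. If $|\psi|\leq1$ and $\psi$ is $\Lambda$-Lipschitz with mean zero, then for $L\geq e^2$
$$
\int_0^\pi\|S_L^\theta\psi\|_{L^2}^2\,d\theta\leq C\|\psi\|_{-1}\Big(\frac{\chi(X)^2}{\log L}\Big)^{1/4}+C\,\frac{1+\Lambda^2}{\sqrt L},
$$
where $C$ is an absolute constant.
\end{thm}

Vorobets \cite{V} made the theorem of \cite{KMS} constructive by counting saddle connections. Athreya and Forni \cite{AF} obtained a power saving in $L$, with constants that depend on the surface. We know of no earlier estimate in which the logarithm of the required time is polynomial in the genus.

The proofs use one function on the Teichm\"uller disk of $\varphi$, namely $\int\psi\,(\kappa-\nabla^2)^{-1}\psi$, where $\nabla^2$ is the flat Laplacian and $\kappa>0$. We show that it is superharmonic. The computation is of the same kind as Forni's variational formulas for the Hodge norm \cite{F2}, Toledo's plurisubharmonicity of energy \cite{To}, and the plurisuperharmonicity of reciprocal energy due to Kim, Wan and Zhang \cite{KWZ}. The new feature is the term $\kappa$, which makes the Laplacian of this function control the variation of $(\kappa-\nabla^2)^{-1}\psi$ in $L^2$. The use of boundary values on a disk to treat almost every direction goes back to Forni \cite{F1}. Analytic methods have also recently given the ergodicity of irrational triangular billiards \cite{O}; we do not use that work.

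\section{Flat structures, Teichm\"uller disks and geodesic exhaustions}\label{sec:prelim}

Throughout, $C$ and $c$ denote positive absolute constants unless stated otherwise, and all functions are real valued. Fix $\varphi\in A(X)$ with $\int_X|\varphi|=1$. Write $m$ for the area measure $|\varphi|$, and $\langle\cdot,\cdot\rangle$, $\|\cdot\|$ for the inner product and norm of $L^2(m)$. Let $X^\circ$ be the complement of the zeros of $\varphi$.

\subsection{Straight segments}

The natural parameters of $\varphi$ are charts from $X^\circ$ to $\mathbb{C}=\R^2$ with transition maps $w\mapsto\pm w+const$ (see \cite{St}). Constant $2\times2$ matrices commute with $\pm I$, so they act on vector fields on $X^\circ$. Given $x\in X^\circ$, a natural parameter at $x$, and $\xi\in\R^2$, let $x+\xi$ be the endpoint of the straight segment from $x$ with vector $\xi$, provided this segment exists in $X^\circ$. The other choice of sign exchanges $\xi$ and $-\xi$, and all our averages are symmetric under this exchange.

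\begin{lem}\label{lem:young}
Let $\mu$ be a finite positive measure on $\R^2$, invariant under $\xi\mapsto-\xi$. Let $U\subset X^\circ$ be a measurable set such that $x+\xi$ is defined for all $x\in U$ and all $\xi$ in the support of $\mu$. Then
$$
\Big\|\int|F(x+\xi)|\,d\mu(\xi)\Big\|_{L^2(U)}\leq\mu(\R^2)\,\|F\| .
$$
\end{lem}

\begin{proof}
Pass to the double cover of $X^\circ$ on which $\sqrt\varphi$ is single valued. There $x\mapsto x+\xi$ is injective and area preserving on its domain. Now apply Minkowski's inequality.
\end{proof}

\subsection{The Teichm\"uller disk}

Put
$$
\sigma_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\sigma_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
$$
so that $\sigma_1^2=\sigma_2^2=I$ and $J\sigma_1=-\sigma_1J=\sigma_2$. Let $\mathcal{H}$ be the set of positive definite symmetric matrices of determinant one. Its elements are
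$$
\tau(\theta,t)=\exp(-t\cos2\theta\,\sigma_1-t\sin2\theta\,\sigma_2),\qquad t\geq0,\quad 0\leq\theta<\pi .
$$
The map $\tau(\theta,t)\mapsto\tanh(t/2)e^{2i\theta}$ identifies $\mathcal{H}$ with the unit disk $\mathbb{D}$, which carries the hyperbolic metric $2|dz|/(1-|z|^2)$. The group $SL_2(\R)$ acts transitively on $\mathcal{H}$ by the isometries $\tau\mapsto G^T\tau G$. We write $\Delta$ for the hyperbolic Laplacian on $\mathcal{H}$.

Each $\tau\in\mathcal{H}$ defines a flat metric $|\xi|_\tau=|\tau^{1/2}\xi|$ on $X^\circ$ with area measure $m$. For $\tau=\tau(\theta,t)$, lengths in direction $\theta$ are multiplied by $e^{-t/2}$ and perpendicular lengths by $e^{t/2}$. The charts $\tau^{1/2}w$ are the natural parameters of a differential $\varphi_\tau$ on a Riemann surface $X_\tau$ with the same underlying set as $X$. The identity $X\to X_\tau$ is $e^t$-quasiconformal. Replacing $(X,\varphi)$ by $(X_\tau,\varphi_\tau)$ changes $\mathcal{H}$ by an isometry that takes $\tau$ to $I$. Hence local computations on $\mathcal{H}$ can always be made at $I$.

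Define
$$
U_{\tau,r}=\{x\in X^\circ:\ x+\xi\text{ is defined whenever }|\xi|_\tau<r\}.
$$
For $x\in U_{\tau,r}$, the map $\xi\mapsto x+\xi$ is a local isometry on $\{|\xi|_\tau<r\}$. It need not be injective. The function in Theorem \ref{thm:C} is
$$
\rho_\eta(\theta,t)=\max\{r\leq1:\ m(U_{\tau(\theta,t),r})\geq\eta\}.
$$
It is positive, and it is continuous because nearby norms $|\cdot|_\tau$ have ratio close to one.

\subsection{Short boundary geodesics}\label{sub:short}

Let $X_1\subset X_2\subset\cdots$ be connected subsurfaces with closed geodesic boundary, and suppose that $\liminf\ell_n=0$. A point within distance $1$ of $\partial X_n$ has injectivity radius at most $\ell_n$. Every compact set lies in a connected compact set meeting $X_1$, and on the latter the injectivity radius has a positive lower bound. Therefore, once $\ell_n$ is small enough, a given compact set lies in $X_n$ at distance more than $1$ from $\partial X_n$. In particular the $X_n$ exhaust $X$.

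By the collar lemma \cite{B}, disjoint simple closed geodesics of length at most $1$ have disjoint embedded collars of width $1$. Each half of the collar of a geodesic of length $l$ has modulus $l^{-1}\int_0^1ds/\cosh s\geq1/(2l)$. So the extremal distance from a fixed compact set to $\partial X_n$ is unbounded, and $X$ is parabolic.

\section{A superharmonic function on the Teichm\"uller disk}

Let $W$ be the completion of $C_c^\infty(X^\circ)$ in the norm $(\|\nabla f\|^2+\|f\|^2)^{1/2}$. By Stokes' theorem and continuity,
\begin{equation}\label{eq:stokes}
\langle\nabla f,J\nabla h\rangle=0\qquad\text{for all }f,h\in W.
\end{equation}
For $\psi\in L^2(m)$, let $\|\psi\|_{-1}$ be the supremum of $\langle\psi,f\rangle$ over all $f\in W$ with $\|\nabla f\|\leq1$. It is finite if $\psi\in C_c^\infty(X^\circ)$ has mean zero. This follows from the Poincar\'e inequality on a relatively compact smooth domain in $X^\circ$ that contains the support of $\psi$.

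Fix $\psi\in L^2(m)$ with $\|\psi\|_{-1}<\infty$, and fix $\kappa>0$. The form
$$
Q_\tau(f,h)=\langle\tau^{-1}\nabla f,\nabla h\rangle+\kappa\langle f,h\rangle
$$
is bounded and coercive on $W$, and it depends smoothly on $\tau$ in the operator norm. Its first term is the Dirichlet form of $X_\tau$. Hence there is a unique $u_\tau\in W$, depending smoothly on $\tau$, such that
\begin{equation}\label{eq:weak}
Q_\tau(u_\tau,f)=\langle\psi,f\rangle\qquad\text{for all }f\in W.
\end{equation}
We define
$$
E_\kappa(\tau)=\langle\psi,u_\tau\rangle=Q_\tau(u_\tau,u_\tau).
$$
Since $\langle\psi,u_I\rangle\leq\|\psi\|_{-1}\|\nabla u_I\|\leq\|\psi\|_{-1}E_\kappa(I)^{1/2}$, we have
\begin{equation}\label{eq:basic}
\kappa\|u_\tau\|^2\leq E_\kappa(\tau),\qquad E_\kappa(I)\leq\|\psi\|_{-1}^2 .
\end{equation}
The second bound does not depend on $\kappa$.

The formula $\tau^{-1}=\exp(s_1\sigma_1+s_2\sigma_2)$ defines normal coordinates $(s_1,s_2)$ at $I\in\mathcal{H}$. Put $u=u_I$, and let $u_j\in W$ be the derivative of $u_\tau$ with respect to $s_j$ at $I$.

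\begin{prop}\label{prop:identity}
Let $V=\sigma_1\nabla u+\nabla u_1-J\nabla u_2$. Then
\begin{equation}\label{eq:identity}
-\tfrac12\Delta E_\kappa(I)=\|V\|^2+\kappa\|u_1\|^2+\kappa\|u_2\|^2 .
\end{equation}
Consequently $E_\kappa$ is superharmonic on $\mathcal{H}$.
\end{prop}

\begin{proof}
Write $Q=Q_I$. Differentiating (\ref{eq:weak}) at $I$ gives $Q(u_j,f)=-\langle\sigma_j\nabla u,\nabla f\rangle$. In particular,
\begin{equation}\label{eq:first}
\langle\sigma_j\nabla u,\nabla u_j\rangle=-Q(u_j,u_j).
\end{equation}
At any point of $\mathcal{H}$, equation (\ref{eq:weak}) and its derivative give
$$
\partial_jE_\kappa=Q_\tau(u_\tau,\partial_ju_\tau)=-\langle(\partial_j\tau^{-1})\nabla u_\tau,\nabla u_\tau\rangle .
$$
We differentiate once more at $I$, where $\partial_j^2\tau^{-1}=\sigma_j^2=I$, and obtain
$$
\partial_j^2E_\kappa(I)=-\|\nabla u\|^2-2\langle\sigma_j\nabla u,\nabla u_j\rangle=-\|\nabla u\|^2+2Q(u_j,u_j).
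$$
Thus
\begin{equation}\label{eq:second}
-\tfrac12\Delta E_\kappa(I)=\|\nabla u\|^2-Q(u_1,u_1)-Q(u_2,u_2).
\end{equation}

Now expand $\|V\|^2$. The product of $\nabla u_1$ and $J\nabla u_2$ vanishes by (\ref{eq:stokes}). Also $-\langle\sigma_1\nabla u,J\nabla u_2\rangle=\langle\sigma_2\nabla u,\nabla u_2\rangle$, because $J$ is skew and $J\sigma_1=\sigma_2$. By (\ref{eq:first}),
\begin{align*}
\|V\|^2&=\|\nabla u\|^2+\sum_{j=1}^2\big(\|\nabla u_j\|^2-2Q(u_j,u_j)\big)\\
&=\|\nabla u\|^2-\sum_{j=1}^2\big(Q(u_j,u_j)+\kappa\|u_j\|^2\big).
\end{align*}
Together with (\ref{eq:second}) this is (\ref{eq:identity}). A change of base point gives $\Delta E_\kappa\leq0$ everywhere.
\end{proof}

We use Littlewood's theorem \cite{L} that a non-negative superharmonic function on $\mathbb{D}$ has a finite limit along almost every radius.

\begin{lem}\label{lem:budget}
For all $t\geq0$,
\begin{equation}\label{eq:mean}
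\frac1\pi\int_0^\pi E_\kappa(\tau(\theta,t))\,d\theta\leq\|\psi\|_{-1}^2 .
\end{equation}
The limit $E^*_\kappa(\theta)=\lim_{t\to\infty}E_\kappa(\tau(\theta,t))$ exists for almost every $\theta$ and satisfies the same bound. Moreover,
\begin{equation}\label{eq:mass}
\int_1^\infty\frac1\pi\int_0^\pi|\Delta E_\kappa(\tau(\theta,t))|\,d\theta\,dt\leq2\|\psi\|_{-1}^2 .
\end{equation}
\end{lem}

\begin{proof}
Let $b(t)$ and $d(t)$ be the means of $E_\kappa$ and of $-\Delta E_\kappa\geq0$ over the circle of radius $t$ about $I$. Green's formula gives
$$
-b'(s)=\frac1{\sinh s}\int_0^sd(t)\sinh t\,dt .
$$
So $b$ is non-increasing, and (\ref{eq:mean}) follows from (\ref{eq:basic}). Since $b\geq0$, integration in $s$ gives
$$
b(0)\geq\int_0^\infty d(t)\Big(\sinh t\int_t^\infty\frac{ds}{\sinh s}\Big)dt\geq\int_0^\infty d(t)(1-e^{-2t})\,dt,
$$
which implies (\ref{eq:mass}). The statement about $E_\kappa^*$ follows from Littlewood's theorem and Fatou's lemma.
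\end{proof}

Next we show that $\Delta E_\kappa$ controls the averages of $\psi$ over flat disks. Fix a smooth radial function $\omega\geq0$ of integral one, with compact support in $\mathbb{D}$. Put $\omega_r(\xi)=r^{-2}\omega(\xi/r)$ and
$$
P_{\tau,r}\psi(x)=\int_{\R^2}\psi(x+\xi)\,\omega_r(\tau^{1/2}\xi)\,d\xi,\qquad x\in U_{\tau,r}.
$$

\begin{prop}\label{prop:local}
For all $\tau\in\mathcal{H}$ and all $r,\kappa>0$,
$$
\|P_{\tau,r}\psi\|^2_{L^2(U_{\tau,r})}\leq2\kappa E_\kappa(\tau)+C\Big(\frac1{r^2}+\frac1{\kappa r^4}\Big)|\Delta E_\kappa(\tau)| .
$$
\end{prop}

\begin{proof}
We may assume that $\tau=I$. Multiplying the definition of $V$ by $\sigma_1$ gives
$$
\nabla u=\sigma_1V-\sigma_1\nabla u_1-\sigma_2\nabla u_2 .
$$
By (\ref{eq:weak}), $\psi=\kappa u-\dv\nabla u$ as distributions on $X^\circ$. Therefore
$$
\psi=\kappa u-\dv(\sigma_1V)+\dv(\sigma_1\nabla u_1)+\dv(\sigma_2\nabla u_2).
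$$
This identity is local. For $x\in U_{I,r}$ we can thus pull it back by $\xi\mapsto x+\xi$ and test it against $\omega_r$. We find
$$
|P_{I,r}\psi(x)|\leq\int\Big(\kappa|u|\,\omega_r+|V|\,|\nabla\omega_r|+\sum_{j=1}^2|u_j|\,|\dv(\sigma_j\nabla\omega_r)|\Big)d\xi,
$$
where $u$, $V$ and $u_j$ are evaluated at $x+\xi$. The kernels $\omega_r$, $|\nabla\omega_r|$ and $|\dv(\sigma_j\nabla\omega_r)|$ are even, with integrals at most $1$, $C/r$ and $C/r^2$. By Lemma \ref{lem:young},
$$
\|P_{I,r}\psi\|_{L^2(U_{I,r})}\leq\kappa\|u\|+\frac Cr\|V\|+\frac C{r^2}\big(\|u_1\|+\|u_2\|\big).
$$
Square this inequality and apply (\ref{eq:basic}) and (\ref{eq:identity}).
\end{proof}

\section{Ergodic directions on arbitrary Riemann surfaces}

Let $\tau=\tau(\theta,t)$ and $r\leq1$. In the original metric, a $\tau$-disk of radius $r$ is an ellipse with semi-axes $re^{t/2}$ in direction $\theta$ and $re^{-t/2}$ across it. So $P_{\tau,r}\psi$ is close to an average along a leaf of $\mathcal{F}_\theta$. To be precise, define
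$$
M_{\tau,r}\psi(x)=\int_{\R^2}\psi\big(x+re^{t/2}\xi_1e^{i\theta}\big)\,\omega(\xi_1,\xi_2)\,d\xi_1d\xi_2 .
$$
If $\psi$ is $\Lambda$-Lipschitz in the flat metric of $\varphi$, then
\begin{equation}\label{eq:compare}
|M_{\tau,r}\psi-P_{\tau,r}\psi|\leq\Lambda e^{-t/2}\qquad\text{on }U_{\tau,r}.
\end{equation}

\begin{thm}\label{thm:criterion}
Let $X$ be a hyperbolic Riemann surface, let $\varphi\in A(X)$ have area one, and let $0<\eta<1$. Then $\mathcal{F}_\theta$ is ergodic for almost every $\theta$ that satisfies
\begin{equation}\label{eq:div}
\int_1^\infty\rho_\eta(\theta,t)^4\,dt=\infty .
\end{equation}
\end{thm}

\begin{proof}
Choose a countable set $\Psi\subset C_c^\infty(X^\circ)$ of functions of mean zero that is dense among the functions of mean zero in $L^2(m)$. Let $\kappa_j=2^{-j}$. By Lemma \ref{lem:budget}, almost every $\theta$ has the following two properties for every $\psi\in\Psi$:
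$$
\int_1^\infty|\Delta E_{\kappa_j}(\tau(\theta,t))|\,dt<\infty\ \text{ for all }j,\qquad\sum_j\kappa_jE^*_{\kappa_j}(\theta)<\infty .
$$
Fix such a $\theta$ and assume (\ref{eq:div}). Write $U_t$, $P_t$ and $M_t$ for the objects defined by $\tau=\tau(\theta,t)$ and $r=\rho_\eta(\theta,t)$. Then $m(U_t)\geq\eta$.

Let $\psi\in\Psi$. The first property and (\ref{eq:div}) imply that
$$
\liminf_{t\to\infty}\frac{|\Delta E_{\kappa_j}(\tau(\theta,t))|}{\rho_\eta(\theta,t)^4}=0 .
$$
Since $\rho_\eta\leq1$, Proposition \ref{prop:local} gives
$$
\liminf_{t\to\infty}\|P_t\psi\|^2_{L^2(U_t)}\leq2\kappa_jE^*_{\kappa_j}(\theta)
$$
for every $j$. The right side tends to zero with $\kappa_j$, by the second property. By (\ref{eq:compare}) we conclude that
\begin{equation}\label{eq:liminf}
\liminf_{t\to\infty}\|M_t\psi\|_{L^2(U_t)}=0 .
\end{equation}

Now let $B$ be a measurable union of leaves of $\mathcal{F}_\theta$, and put $h=1_B-m(B)$. The function $h$ is constant on leaves, so $M_th=h$ on $U_t$. By Lemma \ref{lem:young},
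$$
\sqrt\eta\,\min\{m(B),1-m(B)\}\leq\|h\|_{L^2(U_t)}\leq\|h-\psi\|+\|M_t\psi\|_{L^2(U_t)} .
$$
By (\ref{eq:liminf}) and the density of $\Psi$, the left side is zero.
\end{proof}

\section{Integrable holomorphic quadratic differentials on surfaces with short boundary geodesics}

To apply Theorem \ref{thm:criterion} we need many large flat disks. On an infinite surface there is no bound on the number of zeros of $\varphi$ in a given subsurface. The next lemma uses hyperbolic area instead.

\begin{lem}\label{lem:disks}
Let $X$ be a hyperbolic Riemann surface and let $\varphi\in A(X)$ have area one. Suppose that a measurable set $K$ has $m(K)\geq3/4$ and hyperbolic area at most $N$. Then
$$
m(U_{I,c/\sqrt N})\geq1/4 .
$$
\end{lem}

\begin{proof}
Let $dA$ be the hyperbolic area. For $x\in X$, choose a universal covering $\mathbb{D}\to X$ that takes $0$ to $x$, and let $f(z)dz^2$ be the lift of $\varphi$. Put
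$$
p(x)=\tfrac14|f(0)|,\qquad\bar p(x)=\int_{|z|<1/2}|f| .
$$
Then $dm=p\,dA$. We have $\bar p(x)=\int_Xn(x,y)p(y)\,dA(y)$, where $n(x,y)$ counts the hyperbolic geodesic arcs from $x$ to $y$ of length less than $\log3$. The function $n$ is symmetric, and its integral in either variable is the hyperbolic area $a_0$ of $\{|z|<1/2\}$. Hence $\int_X\bar p\,dA=a_0$.

It follows that each of the sets
$$
\{x\in X:\ p\leq\bar p/(4a_0)\},\qquad\{x\in K:\ p\leq1/(4N)\}
$$
has $m$-measure at most $1/4$. The rest of $K$ has $m$-measure at least $1/4$, and at each of its points
$$
\int_{|z|<1/2}|f|<a_0|f(0)|,\qquad|f(0)|>1/N .
$$
The first inequality and the Cauchy estimates give $|f'|\leq C|f(0)|$ on $\{|z|\leq1/4\}$. So there is an absolute constant $c_1>0$ such that $|\sqrt{f/f(0)}-1|\leq1/2$ on $\{|z|\leq c_1\}$. On this disk the natural parameter $\int_0^z\sqrt f$ is injective, and its image contains the disk of radius $c_1|f(0)|^{1/2}/2$ about $0$. This radius exceeds $c_1/(2\sqrt N)$.
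\end{proof}

A quasiconformal map can increase the hyperbolic area of a compact set by a large amount. Short geodesics around the set prevent this.

\begin{lem}\label{lem:area}
Let $Y\subset X$ be a connected subsurface of finite area, bounded by finitely many simple closed geodesics of total length $\ell\leq1$. Let $K\subset Y$ be compact and at distance more than $1$ from $\partial Y$. If $f:X\to X'$ is a $(1/\ell)$-quasiconformal homeomorphism, then
$$
\area(f(K))\leq2\area(Y).
$$
\end{lem}

\begin{proof}
Let $l_1,\dots,l_k$ be the lengths of the boundary geodesics. The image under $f$ of the inner half of the $j$-th collar of width $1$ is an annulus of modulus at least $\ell/(2l_j)$. Its core curve has length at most $2\pi l_j/\ell$ in the hyperbolic metric of the annulus. By the Schwarz lemma, the same bound holds in $X'$. These core curves bound a subsurface $Y'\subset f(Y)$ that contains $f(K)$ and is homeomorphic to $Y$. Its boundary has length at most $2\pi$.

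Lift $Y'$ homeomorphically to the cover of $X'$ with fundamental group $\pi_1(Y')$. This cover consists of a convex core of area $2\pi|\chi(Y)|=\area(Y)$ and finitely many funnels. Let $d$ be the distance to the convex core. The vector field $\tanh(d)\nabla d$ is locally Lipschitz, has norm less than $1$, vanishes on the core, and has divergence $1$ in the funnels. The ends of $Y'$ are cusps, so the part of $Y'$ in the funnels is relatively compact. By the divergence theorem, its area is at most the length of $\partial Y'$. Therefore $\area(Y')\leq\area(Y)+2\pi\leq2\area(Y)$.
\end{proof}

\begin{thm}\label{thm:main}
Let $X$ be an infinite Riemann surface with a geodesic exhaustion that satisfies (\ref{eq:cond}). For every non-zero $\varphi\in A(X)$, the foliation $\mathcal{F}_\theta$ is ergodic for almost every $\theta$. Condition (\ref{eq:cond}) holds whenever
\begin{equation}\label{eq:limsup}
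\limsup_{n\to\infty}\frac{\log(1/\ell_n)}{\area(X_n)^2}>0 .
\end{equation}
\end{thm}

\begin{proof}
Normalize $\varphi$ to have area one, and fix a compact set $K$ with $m(K)\geq3/4$. The function $a(t)$ is non-decreasing, so (\ref{eq:cond}) implies that it is finite for all $t$. Choose $n=n(t)$ with $\ell_n\leq e^{-t}$ and $\area(X_n)=a(t)$. By \S\ref{sub:short}, for all large $t$ the set $K$ lies in $X_n$ at distance more than $1$ from $\partial X_n$.

The identity $X\to X_{\tau(\theta,t)}$ has dilatation $e^t\leq1/\ell_n$. By Lemma \ref{lem:area}, the hyperbolic area of $K$ in $X_{\tau(\theta,t)}$ is at most $2a(t)$. Lemma \ref{lem:disks}, applied to $\varphi_{\tau(\theta,t)}$, gives
$$
\rho_{1/4}(\theta,t)\geq\frac c{\sqrt{a(t)}}
$$
for every $\theta$ and all large $t$. Thus (\ref{eq:div}) holds for every $\theta$, and Theorem \ref{thm:criterion} applies.

For the last statement, put $T_n=\log(1/\ell_n)$. We have $a(t)\leq\area(X_n)$ for $t\leq T_n$. Hence the integral of $a(t)^{-2}$ over $[T_n/2,T_n]$ is at least $T_n/(2\area(X_n)^2)$. Since $\area(X_n)\to\infty$, condition (\ref{eq:limsup}) bounds these integrals from below along a sequence with $T_n\to\infty$.
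\end{proof}

\begin{rem}
A $K$-quasiconformal map changes the lengths of closed geodesics by a factor of at most $K$, by Wolpert's inequality \cite{W}. Straightening the images of the $X_n$ preserves their areas and, by \S\ref{sub:short}, gives a geodesic exhaustion. The new function $a$ is at most $a(t+\log K)$. So (\ref{eq:cond}) is quasiconformally invariant, and Theorem \ref{thm:main} holds at every non-zero point of the bundle of integrable holomorphic quadratic differentials over the Teichm\"uller space of $X$.
\end{rem}

\begin{exam}
A tight flute surface is a chain of pairs of pants with cusps, glued along cuffs $\alpha_n$. The cuff $\alpha_n$ bounds a subsurface of area $2\pi n$. Theorem \ref{thm:main} applies if $\alpha_n$ has length at most $e^{-n^2}$ for infinitely many $n$, whatever the other lengths and the twists are. It also applies if $\alpha_n$ has length at most $e^{-n^2/\log n}$ for all large $n$.
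\end{exam}

\begin{exam}
Take a pants decomposition of any orientable surface of infinite type, with the isolated planar ends as cusps. Choose an exhaustion by connected finite unions of pants with pairwise disjoint boundaries. The areas are determined by the topology, and the lengths $\ell_n$ can be prescribed freely. Thus every infinite topological type carries hyperbolic structures that satisfy (\ref{eq:limsup}). On the Cantor tree surface it suffices that the cuffs at level $n$ have length at most $\exp(-4^n)$.
\end{exam}

\section{Hyperbolic surfaces of finite area}

Suppose that $X$ has genus $g$, with $n$ punctures and no other ends, and put $N=|\chi(X)|=2g-2+n$. The flat metric of $\varphi_\tau$ has a cone point of angle $(d+2)\pi$ at each zero or puncture where $\varphi$ has order $d\geq-1$. These orders add up to $4g-4$, so there are at most $4g-4+2n$ cone points. Their total angle is therefore at most $6\pi N$. A point of $X^\circ-U_{\tau,r}$ is joined to a cone point by a straight segment of $\tau$-length less than $r$. Hence
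\begin{equation}\label{eq:thin}
m(X-U_{\tau,r})\leq3\pi Nr^2 .
\end{equation}
In particular $\rho_\eta$ is bounded below, and Theorem \ref{thm:criterion} recovers ergodicity in almost every direction. Keeping track of the constants gives more.

\begin{thm}\label{thm:finite}
Let $X$ have finite hyperbolic area and let $\varphi\in A(X)$ have area one. Let $\psi$ be a $\Lambda$-Lipschitz function of mean zero with $|\psi|\leq1$. For $L\geq e^2$,
$$
\int_0^\pi\|S_L^\theta\psi\|^2\,d\theta\leq C\|\psi\|_{-1}\frac{N^{1/2}}{(\log L)^{1/4}}+C\,\frac{1+\Lambda^2}{\sqrt L}.
$$
\end{thm}

\begin{proof}
We may assume that $0<\|\psi\|_{-1}<\infty$. Put
$$
T=\tfrac12\log L\geq1,\qquad r^2=\|\psi\|_{-1}N^{-1/2}T^{-1/4},\qquad\kappa=r^{-2}T^{-1/2}.
$$
If $r>1$, the estimate follows from $\|S_L^\theta\psi\|\leq1$. So assume that $r\leq1$.

Let $\tau=\tau(\theta,t)$ with $T\leq t\leq2T$. Almost every leaf of $\mathcal{F}_\theta$ continues indefinitely in both directions, so $S_L^\theta\psi$ and $M_{\tau,r}\psi$ are defined almost everywhere. The operator $M_{\tau,r}$ averages shifts along the leaves by distances at most $e^T=\sqrt L$. Such a shift changes $S_L^\theta\psi$ by at most $L^{-1/2}$. By Lemma \ref{lem:young},
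$$
\|S^\theta_L\psi\|\leq\|S_L^\theta M_{\tau,r}\psi\|+L^{-1/2}\leq\|M_{\tau,r}\psi\|+L^{-1/2}.
$$
By (\ref{eq:compare}) and (\ref{eq:thin}),
$$
\|M_{\tau,r}\psi\|^2\leq3\pi Nr^2+2\|P_{\tau,r}\psi\|^2_{L^2(U_{\tau,r})}+2\Lambda^2L^{-1/2}.
$$
Average over $\theta\in[0,\pi)$ and $t\in[T,2T]$. By Proposition \ref{prop:local}, (\ref{eq:mean}) and (\ref{eq:mass}), the middle term has average at most
$$
C\|\psi\|_{-1}^2\Big(\kappa+\frac1{r^2T}+\frac1{\kappa r^4T}\Big)\leq C\,\frac{\|\psi\|^2_{-1}}{r^2\sqrt T}.
$$
Both $\|\psi\|_{-1}^2r^{-2}T^{-1/2}$ and $Nr^2$ equal $\|\psi\|_{-1}N^{1/2}T^{-1/4}$, which proves the estimate.
\end{proof}

\section{Non-ergodic foliations on parabolic surfaces}

We now show that the exponent in (\ref{eq:limsup}) cannot be lowered below $1$. The surface is built from finely folded walls that send each trajectory almost exactly back along itself. Related foldings appear in the work of de Carvalho and Hall \cite{CH}, and trapping by retroreflectors in the work of Fr\c{a}czek and Schmoll \cite{FS}. As on the infinite staircase \cite{HHW}, the drift between two walls is a Birkhoff sum over a rotation.

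For $\alpha\in\R/\Z$, let
$$
D_j(\alpha)=\sup_A\big|\#\{0\leq i<j:\ i\alpha\in A\}-j|A|\big|,
$$
where $A$ ranges over all arcs. Khinchin's theorem states that $D_j(\alpha)=O((\log j)^{1+\epsilon})$ for almost every $\alpha$ and every $\epsilon>0$ (see \cite[Chapter 2, \S3]{KN}). Let $\{y\}\in[-\frac12,\frac12)$ be the representative of $y$ modulo $1$. The function $\{y\}$ is an average of functions of the form $1_A-|A|$. Hence, for every $y$,
\begin{equation}\label{eq:koksma}
\Big|\sum_{i<j}\{y\pm i\alpha\}\Big|\leq D_j(\alpha).
\end{equation}

\begin{thm}\label{thm:example}
Let $0<q<1$. There are a planar parabolic Riemann surface $X$, a geodesic exhaustion with $\ell_k\leq\exp(-\area(X_k)^q)$ for all $k$, and a non-zero $\varphi\in A(X)$ such that $\mathcal{F}_\theta$ is non-ergodic for almost every $\theta$.
\end{thm}

\begin{proof}
Fix $q<q_1<q_2<1$. The construction depends on integers $n_k\geq2$, $k\geq0$, which will be chosen large one after another. Put
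$$
c_0=1,\qquad d_k=c_k/n_k,\qquad\varepsilon_k=\exp(-n_k^{q_1}),\qquad c_{k+1}=\varepsilon_kd_k .
$$

{\it The surface.} A cylinder of level $k$ is a copy of $(\R/c_k\Z)\times[0,1]$. We start with one cylinder of level $0$, with interior $C_0$, and call both of its boundary circles {\it walls} of level $0$. For $k\geq1$, the walls of level $k$ are the top circles of the cylinders of level $k$.

Divide each wall of level $k$ into $n_k$ cells of length $d_k$. On each cell take a coordinate $v\in[-d_k/2,d_k/2]$, and call the interval $|v|<c_{k+1}/2$ the {\it hole}. Outside the hole, glue $v$ to $-v$ by a rotation through $\pi$. The hole closes up into a circle, and to this circle we glue the bottom of a new cylinder of level $k+1$.

The result is a Riemann surface $X$ homeomorphic to the sphere minus a Cantor set. All gluing maps have the form $w\mapsto\pm w+const$, and the cone angles are $3\pi$ and $n_k\pi$. So $\varphi=dw^2$ is holomorphic on $X$. If $b_k$ is the number of walls of level $k$, then $b_0=2$ and
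$$
b_{k+1}=n_kb_k,\qquad b_{k+1}c_{k+1}=\varepsilon_kb_kc_k .
$$
Since $\varepsilon_k<1/2$, the total area is finite and $\varphi\in A(X)$.

For $k\geq1$, let $X_k$ be the compact subsurface bounded by the geodesics homotopic to the $b_k$ cylinders of level $k$. Each of these cylinders has modulus $1/c_k$, so its geodesic has length at most $\pi c_k$. Therefore
$$
\area(X_{k+1})\leq2\pi b_kn_k,\qquad\ell_{k+1}\leq\pi b_{k+1}c_{k+1}\leq2\pi\exp(-n_k^{q_1}).
$$
For $n_k$ large this gives $\ell_{k+1}\leq\exp(-\area(X_{k+1})^q)$. By \S\ref{sub:short}, the $X_k$ exhaust $X$ and $X$ is parabolic.

{\it Segments between walls.} Suppose that $n_0,\dots,n_{k-1}$ have been chosen. Let $Z_k$ be the union of the cylinders of level at most $k$, with only the gluings on walls of level less than $k$. Its boundary consists of the walls of level $k$. Parametrize the non-horizontal directions by $s=\cot\theta$. For $x\in C_0$, let $\gamma_k(s,x)$ be the trajectory in $Z_k$ through $x$ in direction $\theta$.

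For almost every $(s,x)$, this trajectory is a compact segment that avoids the singular points and has both ends on $\partial Z_k$. Indeed, folding each wall in half turns $Z_k$ into a sphere with finitely many simple poles. This sphere is ergodic in almost every direction by the previous section. By Poincar\'e recurrence, almost every trajectory in such a direction meets the walls both forwards and backwards.

The pairs $(s,x)$ with this property form an open set. So we can cover $\Omega_k=[-k-1,k+1]\times C_0$, up to a set of measure $2^{-k}$, by finitely many disjoint closed boxes contained in $\Omega_k$ and in this open set. On each box, the number $H\geq1$ of times that $\gamma_k$ crosses a cylinder is constant. Choose $\delta_k>0$ so that the boxes stay in the open set when $x$ is moved horizontally by at most $\delta_k$. We also require $8H\delta_k\leq1$ on every box, and $\delta_k\leq\delta_{k-1}/2$ if $k\geq1$. None of these choices depends on $n_k$.

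{\it The choice of $n_k$.} Write $n$, $d$, $\varepsilon$ for $n_k$, $d_k$, $\varepsilon_k$, and put $j_n=\lceil\varepsilon^{-2}\rceil$. Let
$$
B_n=\{\alpha\in\R/\Z:\ D_j(\alpha)>n^{q_2}\text{ for some }j\leq j_n\}.
$$
Since $\log j_n\leq2n^{q_1}+1$ and $q_1<q_2$, Khinchin's theorem gives $|B_n|\to0$ as $n\to\infty$.

Fix $(s,x)$ in one of the boxes. The segments $\gamma_k(s,x+y)$ with real $|y|\leq\delta_k$ form an immersed parallelogram of height $H$ whose horizontal sides lie on walls of level $k$. Use $y$ as the coordinate on both sides. The centers of the cells on the two sides lie in progressions $p_++d\Z$ and $p_-+d\Z$. Developing the parallelogram in the plane shows that, modulo $d$,
$$
p_--p_+=Hs+const,
$$
where the constant depends only on the box and on the division of the walls. Put $\alpha=2(p_--p_+)/d\in\R/\Z$. Once $d$ is smaller than the sides of the boxes, the proportion of each box on which $\alpha\in B_n$ is at most $2|B_n|$.

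Call $(s,x)$ {\it $k$-good} if it lies in a box and $\alpha\notin B_n$. For $n$ large, the pairs in $\Omega_k$ that are not $k$-good have measure at most $2^{1-k}$. We also take $n$ so large that
\begin{equation}\label{eq:large}
4n^{q_2-1}<\delta_k,\qquad j_n\varepsilon>n^{q_2}.
\end{equation}

Let $(s,x)$ be $k$-good, and assume that its trajectory in $X$ meets no singular point. Follow this trajectory in either direction. When it reaches a side of the parallelogram at a point $y$ outside the holes, it returns along the parallel segment with coordinate
$$
y-2d\,\{(y-p_\pm)/d\}\equiv2p_\pm-y\pmod d .
$$
Thus the successive values of $(y-p_\pm)/d$ modulo $1$ on a given side form an orbit of the rotation by $\alpha$ or $-\alpha$. By (\ref{eq:koksma}), after at most $j_n$ reflections on each side the total displacement is at most $4dn^{q_2}$. This is less than $\delta_k$ by (\ref{eq:large}), so the trajectory stays in the parallelogram during these reflections. The holes correspond to an arc of length $\varepsilon$ in $\R/\Z$, and $j_n\varepsilon>D_{j_n}(\alpha)$. Hence the trajectory enters a hole within $j_n$ visits to a side. It then crosses a cylinder of level $k+1$ and reaches a wall of level $k+1$. We conclude that
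\begin{equation}\label{eq:trap}
\gamma_{k+1}(s,x)\cap C_0\subset\big(\gamma_k(s,x)\cap C_0\big)+[-\delta_k,\delta_k],
\end{equation}
where the sum denotes horizontal translation in $C_0$.

{\it Conclusion.} By the Borel--Cantelli lemma, almost every $(s,x)\in\R\times C_0$ is $k$-good for all $k$ from some $k_0$ on. Its full trajectory is the union of the segments $\gamma_k(s,x)$. By (\ref{eq:trap}), the part of this trajectory in $C_0$ is contained in
$$
\big(\gamma_{k_0}(s,x)\cap C_0\big)+[-2\delta_{k_0},2\delta_{k_0}].
$$
This set is closed in $C_0$ and has area at most $4H\delta_{k_0}\leq1/2$, while $C_0$ has area $1$. So, for almost every direction, the trajectory of almost every point of $C_0$ fails to be dense. In an ergodic direction almost every trajectory is dense, because the leaves that meet a given open set have full area. Hence almost every direction is non-ergodic.
\end{proof}

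\end{document}
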